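\documentclass[a4paper,10pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\hh}{\mathfrak h}
\newcommand{\dd}{\mathfrak d}
\newcommand{\power}[2]{\boldsymbol{#1}^{#2}}
\newcommand{\mint}{{-}\mkern-19mu\int}
\newcommand{\biint}{{-}\mkern-4mu{-}\mkern-29mu\iint}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Higher integrability in the whole singular range]{Higher integrability for the porous medium system\\ in the whole singular range}
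\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35K67, 35K40, 35K55}

\begin{abstract}
We prove a higher integrability estimate for the spatial gradient of weak solutions to porous medium systems for all $0<m\le1$, with no boundedness assumption and no structure beyond coercivity and growth. The estimate carries a weight depending on $|u|$, whose power is optimal in the sub-critical range. Without the weight, all weak solutions have the self-improving property if and only if $m\ge\frac{(n-2)_+}{n+2}$. Below this value we determine the sharp relation between the integrability of the solution and that of its gradient. The proof replaces intrinsic scaling by a Lipschitz truncation which is obtained from a minimization problem on each time slice.
\end{abstract}
\maketitle

\section{Introduction and results}

The subject of this paper is the gradient of weak solutions $u\colon\Omega_T\to\R^N$ to systems of the form
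\begin{equation}\label{pme}
\partial_tu-\Div\mathbf A\big(x,t,u,D(|u|^{m-1}u)\big)=\Div F .
\end{equation}
Here $\Omega_T=\Omega\times(0,T)$, the domain $\Omega\subset\R^n$ is bounded, and the vector field $\mathbf A$ is coercive and of linear growth in its last variable. The model case is $\partial_tu-\Delta(|u|^{m-1}u)=\Div F$. We work in the singular, or fast diffusion, range $0<m\le1$. For $n\ge3$ this range is divided by the critical exponent
\[
m_c:=\frac{(n-2)_+}{n+2},
\]
below which even the homogeneous model equation has unbounded weak solutions; see \cite{Vazquez}.

B\"ogelein, Duzaar \& Scheven \cite{BDS} proved that if $m_c<m\le1$ and $F\in L^\sigma$ with $\sigma>2$, then every weak solution satisfies
\begin{equation}\label{hi}
D(|u|^{m-1}u)\in L^{2+\eps}_\loc\quad\text{for some }\eps>0.
\end{equation}
Our aim is to find out what is true when the lower bound on $m$ is dropped. For $F\in L^\sigma$ with $\sigma>2$ the answer has three parts.
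\begin{itemize}
\item For \emph{every} $0<m\le1$ and \emph{every} weak solution we have, for small $\eps>0$,
\[
\frac{|D(|u|^{m-1}u)|^{2+\eps}}{(1+|u|^{1+m})^{\eps/2}}\in L^1_\loc .
\]
If $m<m_c$, the power $\eps/2$ cannot be lowered.
\item Property \eqref{hi} holds for all weak solutions if and only if $m\ge m_c$. For $m<m_c$ it fails already for positive solutions of $\partial_tu=\Delta u^m$.
\item For $m<m_c$, property \eqref{hi} holds as soon as $u\in L^r_\loc$ for some $r>1+m$. We find the exact restriction which $r$ imposes on $\eps$.
\end{itemize}

The main idea is a new choice of the testing function. Given a level $\lambda$, we select on each time slice the $\lambda$-Lipschitz map $w$ which is closest to $|u|^{m-1}u$. If $m=1$, one can think of closeness in $L^2$. Then $u-w$ is the $L^2$-gradient of half the squared distance to the set of $\lambda$-Lipschitz maps. Testing with it turns the parabolic term into an exact time derivative, and no information on $\partial_tw$ is needed. The key observation is that this minimizer is a Lipschitz truncation: it agrees with the given map wherever the maximal function of the gradient is small compared with $\lambda$. For $m<1$ the natural distance is a relative entropy, but a thin peak of large mass would then displace $w$ on a large set. We therefore damp the interaction where $|w|$ is much smaller than $|u|^m$. The resulting estimate on super-level sets uses neither intrinsic cylinders nor Sobolev's embedding, and so it does not see the exponent $m_c$.

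Let us place these results in the literature. Self-improving integrability goes back to Gehring \cite{Gehring} and Meyers \& Elcrat \cite{ME}. Parabolic systems were treated by Giaquinta \& Struwe \cite{GS} in the quadratic case, and by Kinnunen \& Lewis \cite{KL1} for $p$-growth with $p>\frac{2n}{n+2}$. For non-negative solutions of porous medium equations the result is due to Gianazza \& Schwarzacher, both for $m>1$ \cite{GiS1} and for $m_c<m<1$ \cite{GiS2}. Signed solutions and systems are covered in \cite{BDKS} and \cite{BDS}.

The closest earlier work is that of B\"ogelein, Duzaar, Gianazza \& Liao \cite{BDGL1}. They obtain \eqref{hi} for $m\le m_c$ under three additional hypotheses: $u\in L^r_\loc$ with $r>\frac{n(1-m)}2$, $F\in L^\sigma_\loc$ with $\sigma>n+2$, and a diagonal type sign condition on $\mathbf A$. These make $u$ locally bounded, and the sup-bound enters the proof through an idea from \cite{SS}. Sub-critical results for $p$-Laplace and doubly nonlinear systems, again in combination with local boundedness, are given in \cite{BDGL2,Li}. We remove the sign condition and allow any $\sigma>2$. We lower the requirement on $r$ to $r>1+m$, and dispense with it if $m=m_c$. In particular, the solutions may be unbounded. The examples in \cite{BDGL1} show that $\eps$ cannot stay away from zero as $m\uparrow m_c$, and that \eqref{hi} can fail at $m=m_c$ for a right-hand side which is only in $L^2$. Our example excludes every $\eps>0$ for each fixed $m<m_c$, with $F=0$.

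Several ingredients of the proof have a history of their own. Lipschitz truncation originates in \cite{AF}. It was used to improve integrability in \cite{Lewis} and, in a space-time version, in \cite{KL2}; see also \cite{DSSV}. Those truncations are built by extension from a good set, not by minimization. Differentiating the distance to a convex set along a flow is a classical device for monotone evolutions \cite{Brezis}. We handle time derivatives by convexity as in \cite{AL}, and the critical case by a smallness argument in the spirit of \cite{BK}.

\section{Notation and main results}

\subsection{Notation}
For $u\in\R^N$ and $\alpha>0$ we write $\power u\alpha:=|u|^{\alpha-1}u$, with $\power0\alpha=0$. Throughout,
\[
q:=\tfrac1m\ge1,\qquad v:=\power um,\qquad\text{so that}\quad u=\power vq,\quad|u|^{1+m}=|v|^{q+1}.
\]
For $z_o=(x_o,t_o)$ we let
\[
Q_{R,S}(z_o):=B_R(x_o)\times(t_o-S,t_o+S),\qquad Q_R(z_o):=Q_{R,R^{(1+m)/m}}(z_o),
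\]
and we usually suppress the center. Barred integrals are mean values, and $M$ is the centered Hardy--Littlewood maximal operator in the space variables. We use the Euclidean norm $|\cdot|$ on $\R^{Nn}$ and the operator norm $\|\cdot\|$ for linear maps of $\R^N$. The symbol $\approx$ denotes two-sided bounds with constants of the same kind as $c$.

\subsection{General setting and results}
We assume that $\mathbf A\colon\Omega_T\times\R^N\times\R^{Nn}\to\R^{Nn}$ is a Carath\'eodory map with
\begin{equation}\label{growth}
\mathbf A(x,t,u,\xi)\cdot\xi\ge\nu|\xi|^2,\qquad|\mathbf A(x,t,u,\xi)|\le L|\xi|
\end{equation}
for constants $0<\nu\le L$, and that $F\in L^2(\Omega_T,\R^{Nn})$. The notion of solution is that of \cite{BDS}.

\begin{definition}
A \emph{weak solution} of \eqref{pme} is a map $u\in C^0((0,T);L^{1+m}(\Omega,\R^N))$ with $\power um\in L^2(0,T;W^{1,2}(\Omega,\R^N))$ such that
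\[
\iint_{\Omega_T}\big[u\cdot\partial_t\varphi-\big(\mathbf A(x,t,u,D\power um)+F\big)\cdot D\varphi\big]\dx\dt=0
\]
for all $\varphi\in C_0^\infty(\Omega_T,\R^N)$.
\end{definition}

The first result needs no further hypothesis.

\begin{theorem}\label{thm:main}
Let $0<m\le1$. There are $\eps_o\in(0,1)$ and $c\ge1$, depending only on $n,m,\nu,L$, such that the following holds for every weak solution $u$ of \eqref{pme} under \eqref{growth} and every $\eps\in(0,\eps_o]$. If $Q_{2R}\subseteq\Omega_T$, then
\begin{equation}\label{est:weighted}
\biint_{Q_R}\frac{|D\power um|^{2+\eps}}{\big[1+|u|^{1+m}/R^{\frac{1+m}m}\big]^{\frac\eps2}}\dx\dt
\le c\,\biint_{Q_{2R}}\bigg[1+\frac{|u|^{1+m}}{R^{\frac{1+m}m}}+|F|^{2+\eps}\bigg]\dx\dt .
\end{equation}
If $Q_{2R,2S}\subseteq\Omega_T$, then
\begin{equation}\label{est:cacc}
\biint_{Q_{R,S}}|D\power um|^{2+\eps}\dx\dt\le c\,\biint_{Q_{2R,2S}}\bigg[\frac{|u|^{1+m}}S+\frac{|u|^{2m}}{R^2}+|F|^2\bigg]^{1+\frac\eps2}\dx\dt .
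\end{equation}
The constants $\eps_o$ and $c$ can be chosen uniformly for $m$ in compact subsets of $(0,1]$.
\end{theorem}

The unweighted integrability is governed by the sign of $\boldsymbol\lambda_r:=n(m-1)+2r$.

\begin{theorem}\label{thm:exponent}
Let $0<m\le1$, $\sigma>2$ and $r\ge1+m$. Suppose that $F\in L^\sigma_\loc(\Omega_T)$ and that $u\in L^r_\loc(\Omega_T)$ is a weak solution of \eqref{pme} under \eqref{growth}. Then $D\power um\in L^p_\loc(\Omega_T)$ with
\[
p=\begin{cases}\min\{2+\eps_o,\sigma\}&\text{if }\boldsymbol\lambda_r\ge0,\\[3pt]
\min\big\{2+\eps_o,\sigma,\frac{2r}{1+m}\big\}&\text{if }\boldsymbol\lambda_r<0.\end{cases}
\]
\end{theorem}

Every weak solution lies in $L^{1+m}_\loc$, and $\boldsymbol\lambda_{1+m}\ge0$ exactly when $m\ge m_c$. Hence the main theorem of \cite{BDS} is contained in the next statement, which also covers $m=m_c$.

\begin{corollary}\label{cor}
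Let $0<m\le1$ with $m\ge m_c$, let $F\in L^\sigma(\Omega_T)$ with $\sigma>2$, and put $\eps_1:=\min\{\eps_o,\sigma-2\}$. Then every weak solution satisfies $D\power um\in L^{2+\eps_1}_\loc(\Omega_T)$. For $n\ge3$, the number $\eps_o$ can be chosen independently of $m\in[m_c,1]$. If $m>m_c$, then for $0<\eps\le\eps_1$ and $Q_{2R}\subseteq\Omega_T$ we have
\[
\biint_{Q_R}|D\power um|^{2+\eps}\dx\dt\le c\,K^{\frac{\eps d}2}\biint_{Q_{2R}}|D\power um|^2\dx\dt+c\,\biint_{Q_{2R}}|F|^{2+\eps}\dx\dt,
\]
where $c=c(n,m,\nu,L)$ and
\[
K:=1+\biint_{Q_{2R}}\bigg[\frac{|u|^{1+m}}{R^{\frac{1+m}m}}+|F|^2\bigg]\dx\dt,\qquad d:=\frac{2(1+m)}{\boldsymbol\lambda_{1+m}}.
\]
\end{corollary}

Finally, the restrictions in these results are necessary.

\begin{theorem}\label{thm:example}
Let $n\ge3$, $0<m<m_c$ and $1+m\le r<\frac{n(1-m)}2$. There is a function $u\ge1$ in $C^0([0,1];L^r_\loc(\R^n))$ which is a weak solution of $\partial_tu=\Delta u^m$ in $\Omega\times(0,1)$ for every bounded domain $\Omega$, and which has the following property. If $2\le p<n$, $\gamma\ge0$ and $\frac p2-\gamma>\frac r{1+m}$, then
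\[
\int_{B\times\{t\}}\frac{|Du^m|^p}{u^{(1+m)\gamma}}\dx=\infty\qquad\text{for every ball $B$ and a.e.\ }t\in(0,1).
\]
\end{theorem}

\begin{remark}
Since $\frac{2r}{1+m}<n$, the choice $\gamma=0$ shows that the exponent $\frac{2r}{1+m}$ in Theorem~\ref{thm:exponent} is optimal whenever $\boldsymbol\lambda_r<0$. For $r=1+m$ we obtain a weak solution which violates \eqref{hi} on every open set. Taking $p=2+\eps$ and $\gamma<\frac\eps2$, we see that the power of the weight in \eqref{est:weighted} is optimal for $m<m_c$. We make no claim about the best value of $\eps_o$.
\end{remark}

\begin{remark}
At $m=m_c$, $n\ge3$, the $L^{2+\eps}$-norm of the gradient is finite, but it is not controlled by the energy. Indeed, for a suitable $c_n>0$ the formula
\[
u^m=c_n(T-t)^{\frac{n-2}4}\Big(\frac{\varrho}{\varrho^2+|x|^2}\Big)^{\frac{n-2}2},\qquad\varrho>0,
\]
defines solutions of $\partial_tu=\Delta u^m$. The integrals of $u^{1+m}$ and $|Du^m|^2$ over $\R^n$ do not depend on $\varrho$, while the integral of $|Du^m|^{2+\eps}$ over $B_1$ blows up as $\varrho\downarrow0$.
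\end{remark}

\section{Auxiliary material}

We begin with the usual iteration lemma \cite[Lemma 6.1]{Giusti}.

\begin{lemma}\label{lem:iter}
Let $\phi\colon[\tau_1,\tau_2]\to[0,\infty)$ be bounded, $A\ge0$ and $\alpha>0$. Suppose that $\phi(\tau)\le\frac12\phi(\tau')+A(\tau'-\tau)^{-\alpha}$ whenever $\tau_1\le\tau<\tau'\le\tau_2$. Then $\phi(\tau_1)\le c(\alpha)A(\tau_2-\tau_1)^{-\alpha}$.
\end{lemma}

The operator $M$ is of weak type $(1,1)$ and bounded on $L^2(\R^n)$; see \cite{Stein}. Summing Poincar\'e's inequality over dyadic balls shows that $y\in W^{1,1}_\loc(\R^n,\R^N)$ satisfies
\begin{equation}\label{poinc}
\mint_{B_s(x_o)}|y-y(x_o)|\dx\le c(n)\,s\,M(Dy)(x_o)\quad\text{for a.e.\ $x_o$ and all }s>0.
\end{equation}
We also recall the Gagliardo--Nirenberg inequality, cf.\ \cite[Chapter I]{DiB}: for $2\le p\le3$ and $s\ge1$,
\begin{equation}\label{GN}
\int_{B_\varrho}|\phi|^{p(1+\frac sn)}\dx\le c(n,s)\bigg[\int_{B_\varrho}|\phi|^s\dx\bigg]^{\frac pn}\int_{B_\varrho}\Big[|D\phi|^p+\frac{|\phi|^p}{\varrho^p}\Big]\dx .
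\end{equation}
The next lemma is a variant of the familiar inequalities for powers of vectors.

\begin{lemma}\label{lem:radial}
For $i=1,2$ let $X_i(v)=\alpha_i(|v|)\frac v{|v|}$ and $X_i(0)=0$, where $\alpha_i\in C^1(0,\infty)$ is positive and $\frac12\alpha_i(s)\le s\alpha_i'(s)\le q\alpha_i(s)$. If $v,b\in\R^N$ and $\mu:=\max\{|v|,|b|\}>0$, then
\begin{align*}
\big(X_1(v)-X_1(b)\big)\cdot\big(X_2(v)-X_2(b)\big)&\approx\frac{\alpha_1(\mu)\alpha_2(\mu)}{\mu^2}|v-b|^2\\
&\approx|X_1(v)-X_1(b)|\,|X_2(v)-X_2(b)|,
\end{align*}
with constants depending only on an upper bound for $q$.
\end{lemma}

\begin{proof}
We may assume $0<|b|\le|v|$. Let $t=|b|/|v|$ and $t_i=\alpha_i(|b|)/\alpha_i(|v|)\in[t^q,t^{1/2}]$, so that $1-t_i\approx1-t$. Let $\xi$ be the cosine of the angle between $v$ and $b$. The scalar product equals
\[
\alpha_1(\mu)\alpha_2(\mu)\big[(1-t_1)(1-t_2)+(t_1+t_2)(1-\xi)\big],
\]
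while $|v-b|^2=\mu^2[(1-t)^2+2t(1-\xi)]$. If $t\le\frac12$, both brackets are comparable to $1$. If $t>\frac12$, they are comparable term by term. This proves the first relation. Applying it to the pairs $(X_1,X_1)$ and $(X_2,X_2)$ gives the second.
\end{proof}

\section{Energy bounds}

In Sections 4, 6 and 7, $u$ is a weak solution and $\mathbf J:=\mathbf A(x,t,u,Dv)+F$. Since $u$ is continuous in time with values in $L^{1+m}$, the weak formulation and mollification in space give
\begin{equation}\label{slices}
\int_\Omega\big(u(t')-u(t)\big)\cdot\varphi\dx=-\int_t^{t'}\!\!\int_\Omega\mathbf J\cdot D\varphi\dx\,\mathrm d\tau
\end{equation}
for $0<t<t'<T$ and all compactly supported $\varphi\in W^{1,2}(\Omega,\R^N)\cap L^{q+1}(\Omega,\R^N)$. The following lemma is our substitute for the chain rule. It requires no regularity, not even measurability, of $\varphi_t$ with respect to $t$.

\begin{lemma}\label{lem:chain}
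Let $I\Subset(0,T)$ be an open interval, $\Phi\colon I\to\R$ bounded and measurable, and $\mathcal D\in L^1(I)$. For $t\in I$ let $\varphi_t\colon\R^N\times\R^n\to\R^N$ be maps which vanish for $x$ outside a fixed compact subset of $\Omega$ and satisfy
\[
|\varphi_t(b,x)-\varphi_t(b',x')|\le C|b-b'|+C(1+|b|)|x-x'|
\]
with $C$ independent of $t$. Assume that
\begin{align*}
\Phi(t')-\Phi(t)&\le\int_\Omega\varphi_t(v(t'),x)\cdot\big(u(t')-u(t)\big)\dx&&\text{for all $t<t'$ in }I,\\
\mathcal D(t)&\le\int_\Omega\mathbf J(t)\cdot D\big[\varphi_t(v(t),x)\big]\dx&&\text{for a.e.\ }t\in I.
\end{align*}
Then $\int_I\chi\mathcal D\dt\le\int_I\chi'\Phi\dt$ for all non-negative $\chi\in C^1_0(I)$.
\end{lemma}

\begin{proof}
Let $\mathbf J_h(t):=\frac1h\int_t^{t+h}\mathbf J\,\mathrm d\tau$. By \eqref{slices}, for small $h>0$ and a.e.\ $t\in\operatorname{spt}\chi$,
\[
\Delta_h\Phi(t):=\frac{\Phi(t+h)-\Phi(t)}h\le-\int_\Omega\mathbf J_h(t)\cdot D\big[\varphi_t(v(t+h),x)\big]\dx .
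\]
As $h\downarrow0$ we have $\mathbf J_h\to\mathbf J$ in $L^2(I;L^2)$ and $v(\cdot+h)\to v$ in $L^2(I;W^{1,2})$. Choose $h_j\downarrow0$ such that both convergences hold for a.e.\ $t$ and the spatial norms are dominated by a fixed function in $L^2(I)$. The $W^{1,2}$-norm of $\varphi_t(v(t+h_j),x)$ is at most $C'(1+\|v(t+h_j)\|_{W^{1,2}})$. For a.e.\ $t$ these maps converge to $\varphi_t(v(t),x)$ in $L^2$, and hence weakly in $W^{1,2}$. Therefore $\limsup_j\Delta_{h_j}\Phi\le-\mathcal D$ a.e., and the functions $\Delta_{h_j}\Phi$ have a common integrable upper bound. Fatou's lemma yields
\[
-\int_I\chi'\Phi\dt=\lim_{j\to\infty}\int_I\chi\,\Delta_{h_j}\Phi\dt\le-\int_I\chi\mathcal D\dt.\qedhere
\]
\end{proof}

A first application is an energy estimate with slowly increasing weights. The slow growth makes a diagonal structure unnecessary.

\begin{lemma}\label{lem:energy}
Let $\omega\colon[0,\infty)\to[0,\infty)$ be continuous and piecewise $C^1$ on $(0,\infty)$, with $0\le s\omega'(s)\le\frac\nu{2L}\omega(s)$. Write $\omega=\omega(|v|)$. For $\zeta\in C_0^1(\Omega)$ and $0<t_1<t_2<T$ we have, with $c=c(\nu,L)$,
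\begin{align*}
&\int_{\Omega\times\{t_2\}}\zeta^2\omega|v|^{q+1}\dx+\int_{t_1}^{t_2}\!\!\int_\Omega\zeta^2\omega|Dv|^2\dx\dt\\
&\qquad\le c\int_{\Omega\times\{t_1\}}\zeta^2\omega|v|^{q+1}\dx+c\int_{t_1}^{t_2}\!\!\int_\Omega\omega\big[|v|^2|D\zeta|^2+\zeta^2|F|^2\big]\dx\dt .
\end{align*}
\end{lemma}

\begin{proof}
By monotone convergence we may replace $\omega$ by $\min\{\omega,\ell\}$. The function $W(u):=\int_0^{|u|}\omega(s^m)s^m\,\mathrm ds$ is convex with gradient $\omega(|v|)v$, and $\frac13\omega|v|^{q+1}\le W(u)\le\omega|v|^{q+1}$. Since $|D(\omega v)-\omega Dv|\le\frac\nu{2L}\omega|Dv|$, we get from \eqref{growth} and Young's inequality that
\[
\mathbf J\cdot D(\zeta^2\omega v)\ge\tfrac\nu4\zeta^2\omega|Dv|^2-c\,\omega\big[|v|^2|D\zeta|^2+\zeta^2|F|^2\big].
\]
Apply Lemma~\ref{lem:chain} with $\varphi_t(b,x)=\zeta(x)^2\omega(|b|)b$ and the continuous function $\Phi(t)=\int_\Omega\zeta^2W(u(t))\dx$, and let $\chi$ tend to the indicator function of $(t_1,t_2)$.
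\end{proof}

\section{A variational Lipschitz truncation}\label{sec:trunc}

In order to prove \eqref{est:weighted} and \eqref{est:cacc} at the same time, we fix a weight $a\in C^1([0,\infty))$ with
\begin{equation}\label{weight}
a>0,\qquad0\le\vartheta(s):=-\frac{sa'(s)}{a(s)}\le\theta_o .
\end{equation}
The number $\theta_o\le\frac14$ will be determined in Lemma~\ref{lem:psi}. Only \eqref{est:weighted} needs a weight other than $a\equiv1$. From \eqref{weight} we get
\begin{equation}\label{slow}
a(s)\le a(ts)\le t^{-\frac14}a(s)\qquad\text{for }0<t\le1.
\end{equation}
Define $Y(v):=a(|v|)v$ and $Z(v):=a(|v|)^2v$. With $\hat v=v/|v|$, and with $a$ and $\vartheta$ evaluated at $|v|$, we have
\begin{equation}\label{YZ}
Y'(v)=a\,(\mathrm{Id}-\vartheta\,\hat v\otimes\hat v),\qquad Z'(v)=a^2(\mathrm{Id}-2\vartheta\,\hat v\otimes\hat v).
\end{equation}
In particular, $Y$ is a $C^1$-diffeomorphism of $\R^N$, and Lemma~\ref{lem:radial} applies to $Y$, $Z$ and $v\mapsto\power vq$. We define $\hh$ and $\Theta$ on $[0,\infty)$ by
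\[
\hh\big(a(s)s\big):=s^{q-1},\qquad\Theta(s):=\hh(s)s^2,
\]
with $\hh\equiv1$ if $q=1$. Then $\hh$ is non-decreasing, $\hh(ts)\le t^{2q}\hh(s)$ for $t\ge1$, and $\Theta(|Y(v)|)=a(|v|)^2|v|^{q+1}$.

\subsection{Construction of the integrand}

\begin{lemma}\label{lem:psi}
There are $\theta_o\in(0,\frac14]$ and $c\ge1$, depending only on $m,\nu,L$, with the following property. For every weight satisfying \eqref{weight} there is a continuous function $\psi\colon\R^N\times\R^N\to[0,\infty)$, of class $C^1$ in the second variable, such that for all $y,y_o,w\in\R^N$:
\begin{itemize}
\item[(i)] $\psi(y,y)=0$ and $\frac1c\hh(|y|+|w|)|y-w|^2\le\psi(y,w)\le c\,\Theta(|y|+|w|)$.
\item[(ii)] $\partial_w\psi(y,w)\cdot(w-y)\ge0$.
\item[(iii)] $|\partial_w\psi(y,w)-\partial_w\psi(y_o,w)|\le c\,\hh(|w|)|y-y_o|$.
\item[(iv)] The function $u\mapsto\psi(Y(\power um),w)$ is convex and $C^1$. Denote its gradient by $\Xi(v,w)$, where $v=\power um$. Then $\Xi$ is continuous, and $C^1$ away from $(0,0)$. It satisfies $\Xi(v,Y(v))=0$, $\Xi(v,0)=Z(v)$ and
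\[
\big\|\partial_v\Xi-a(|v|)^2\mathrm{Id}\big\|\le\tfrac\nu{2L}a(|v|)^2,\qquad\|\partial_w\Xi\|\le c\,a(|v|).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We write $y=Y(v)$ and $w=Y(b)$, and set
\[
\Psi(v):=q\int_0^{|v|}a(s)^2s^q\,\mathrm ds,\qquad g(v,b):=Z(b)\cdot(\power bq-\power vq)-\Psi(b).
\]
The gradient of $u\mapsto\Psi(\power um)$ is $Z(v)$. Consequently $\partial_bg=Z'(b)(\power bq-\power vq)$. By \eqref{slow},
\begin{equation}\label{Psi}
\tfrac12a(|v|)^2|v|^{q+1}\le\Psi(v)\le a(|v|)^2|v|^{q+1}.
\end{equation}
Let $\beta(s):=[1-(1-s)_+^3]^{q+1}$ for $s\ge0$. This is a non-decreasing $C^2$-function with $\beta=1$ on $[1,\infty)$, $\beta(s)\le(3s)^{q+1}$ and $s\beta'+s^2|\beta''|\le c(m)\beta$. For a parameter $\kappa\in(0,\frac1{64}]$ we define
\[
\psi(y,w):=\Psi(v)+\beta(s)\,g(v,b),\qquad s:=\frac{|b|}{\kappa|v|},
\]
where $\beta(s):=1$ if $v=0$. Thus $\beta(s)=1$ outside the cone $\Gamma:=\{|b|<\kappa|v|\}$. Inside $\Gamma$, \eqref{slow} gives
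\begin{equation}\label{cone}
a(|b|)^2|b|\le\kappa^{\frac12}a(|v|)^2|v|,\qquad|w|\le\kappa^{\frac12}|y|.
\end{equation}
In $\Gamma\cap\{b\ne0\}$ we have, for $i,j\in\{0,1\}$ and with $c=c(m)$ independent of $\kappa$,
\begin{equation}\label{symbols}
\|\partial_v^i\partial_b^jg\|\le c\,a(|b|)^2|v|^{q-i}|b|^{1-j},\qquad
\|\partial_v^i\partial_b^j[\beta(s)]\|\le c\,\beta(s)|v|^{-i}|b|^{-j}.
\end{equation}
If $i+j\le1$, the second bound also holds with $s\beta'(s)$ in place of $\beta(s)$ on the left. Since $\beta(s)=O(|b|^{q+1})$, the terms containing $\beta$ below are $C^1$ across $\{b=0,\,v\ne0\}$, with vanishing derivatives there. Moreover $\partial_w\psi(y,0)=0$ for all $y$, so that we may assume $b\neq0$ in (ii) and (iii). Finally,
\begin{equation}\label{damp}
\beta(s)a(|b|)\le c\,a(|v|),\qquad\beta(s)a(|b|)|v|^{q-1}\le c\,a(|v|)|b|^{q-1}
\end{equation}
hold everywhere with $c=c(m,\kappa)$. Outside $\Gamma$ this follows from $|v|\le|b|/\kappa$ and \eqref{slow}. Inside $\Gamma$ it follows from $\beta(s)\le(3s)^{q+1}$ and \eqref{slow}.

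\emph{Proof of \textup{(i)}.} The identity $\psi(y,y)=0$ and the upper bound are immediate. In $\Gamma$ we have $|g|\le2|v|^qa(|b|)^2|b|$, so \eqref{Psi} and \eqref{cone} give $\psi\ge\frac14\Theta(|y|)$. This implies the lower bound there. Outside $\Gamma$,
\[
\psi=\int_0^1\big(Z(v_\tau)-Z(b)\big)\cdot(\power vq-\power bq)\,\mathrm d\tau,\qquad\text{where }\power vq_\tau:=\power bq+\tau(\power vq-\power bq).
\]
By Lemma~\ref{lem:radial} the integrand is non-negative. Let $\mu=\max\{|v|,|b|\}$. For $\tau\ge\frac34$ we have $\max\{|v_\tau|,|b|\}\approx\mu$, and the same lemma shows that the integrand is comparable to $a(\mu)^2\mu^{q-1}|v-b|^2\approx\hh(|y|+|w|)|y-w|^2$.

\emph{Proof of \textup{(ii)}.} We have $\partial_w\psi\cdot(w-y)=\beta(s)\,\mathrm I+s\beta'(s)\,\mathrm{II}$, where
\[
\mathrm I:=(\power bq-\power vq)\cdot Z'(b)Y'(b)^{-1}(w-y),\qquad\mathrm{II}:=g\,\frac b{|b|^2}\cdot Y'(b)^{-1}(w-y).
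\]
By \eqref{YZ}, $\|Z'(b)Y'(b)^{-1}-a(|b|)\mathrm{Id}\|\le2\theta_oa(|b|)$. If $\theta_o$ is small in terms of $m$, Lemma~\ref{lem:radial} therefore gives
\[
\mathrm I\ge\tfrac1{c(m)}\,a(|b|)\,|\power bq-\power vq|\,|w-y|.
\]
This settles the claim outside $\Gamma$. Inside $\Gamma$ it yields $\mathrm I\ge\frac1{4c(m)}a(|b|)|v|^q|y|$. With $\xi=\hat v\cdot\hat b$ we compute
\[
\mathrm{II}=\frac{a(|b|)|v|^q|y|}{1-\vartheta(|b|)}(\xi_1-\xi)(\xi_2-\xi),\qquad
\xi_1:=\frac{Z(b)\cdot\power bq-\Psi(b)}{|v|^q|Z(b)|},\quad\xi_2:=\frac{|w|}{|y|}.
\]
By \eqref{Psi} and \eqref{cone}, both $\xi_1$ and $\xi_2$ lie in $[0,\kappa^{1/2}]$. Hence $(\xi_1-\xi)(\xi_2-\xi)\ge-\frac\kappa4$ and $\mathrm{II}\ge-\kappa\,a(|b|)|v|^q|y|$. As $s\beta'\le c(m)\beta$, assertion (ii) follows if $\kappa$ is small in terms of $m$.

\emph{Proof of \textup{(iii)}.} The bound $\|\partial_v\partial_b\psi\|\le c\beta(s)a(|b|)^2|v|^{q-1}$ holds in $\Gamma$ by \eqref{symbols}, and outside $\Gamma$ by the formula for $\partial_bg$. Using $\|Y'(\cdot)^{-1}\|\le2/a(|\cdot|)$ and \eqref{damp}, we obtain
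\[
\|\partial_y\partial_w\psi\|\le c\,\beta(s)\frac{a(|b|)}{a(|v|)}|v|^{q-1}\le c\,|b|^{q-1}=c\,\hh(|w|).
\]

\emph{Proof of \textup{(iv)}.} Differentiation with respect to $u$ gives
\[
\Xi=Z(v)-\beta(s)Z(b)-m\,s\beta'(s)\,g\,\frac v{|v|^{q+1}},
\]
which equals $Z(v)-Z(b)$ outside $\Gamma$. The regularity of $\Xi$ and its values at $w=Y(v)$ and $w=0$ can be read off from this formula. By \eqref{symbols} we have $\|\partial_b\Xi\|\le c\beta(s)a(|b|)^2$, so $\|\partial_w\Xi\|\le c\,a(|v|)$ by \eqref{damp}. Next, \eqref{YZ}, \eqref{symbols} and \eqref{cone} imply
\[
\big\|\partial_v\Xi-a(|v|)^2\mathrm{Id}\big\|\le\big[2\theta_o+c(m)\kappa^{\frac12}\big]a(|v|)^2.
\]
We fix $\theta_o$ and $\kappa$ so small that, in addition to the earlier requirements, the bracket is at most $\min\{\frac\nu{2L},m\}$. For $u\ne0$, the derivative of $u\mapsto\power um$ is symmetric with eigenvalues in $[m|u|^{m-1},|u|^{m-1}]$. Its product with $\partial_v\Xi$, which is the Hessian of $u\mapsto\psi(Y(\power um),w)$, is therefore non-negative. Since this function is $C^1$ on $\R^N$, it is convex.
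\end{proof}

\subsection{The minimization problem}
For $\lambda>0$ let $\mathcal K_\lambda$ be the set of Lipschitz maps $w\colon\R^n\to\R^N$ with $|Dw|\le\lambda$ a.e.\ and $\Theta(|w|)\in L^1(\R^n)$. For a measurable $y\colon\R^n\to\R^N$ with $\Theta(|y|)\in L^1(\R^n)$ we define
\[
\Phi_\lambda(y):=\inf_{w\in\mathcal K_\lambda}\int_{\R^n}\psi(y,w)\dx .
\]

\begin{proposition}\label{prop:trunc}
The infimum is attained, and the minimizers are bounded in $L^\infty$ in terms of $n,m,\nu,L,a,\lambda$ and an upper bound for $\int\Theta(|y|)\dx$. There is $c=c(n,m,\nu,L)$ such that every minimizer $w$ satisfies:
\begin{itemize}
\item[(a)] $|w|\le c\,My$ on $\R^n$.
\item[(b)] If $y\in W^{1,1}_\loc(\R^n,\R^N)$, then $M(Dy)\ge\lambda/c$ a.e.\ on $E:=\{w\ne y\}$.
\item[(c)] $\Phi_\lambda(y)\le c\int_{\{|y|>k\}}\Theta(|y|)\dx+c\,\Theta(k)|E|$ for every $k>0$.
\end{itemize}
\end{proposition}

\begin{proof}
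By Lemma~\ref{lem:psi}(i), $\Theta(|w|)\le c\,\psi(y,w)+c\,\Theta(|y|)$. Hence any $w\in\mathcal K_\lambda$ that is at least as good as the competitor $0$ satisfies $\int\Theta(|w|)\dx\le c\int\Theta(|y|)\dx$. Together with the Lipschitz bound, this bounds $\sup|w|$. A minimizer now exists by the Arzel\`a--Ascoli theorem and Fatou's lemma.

For (c), compose $w$ with the nearest point projection onto the closed ball of radius $k$ in $\R^N$. The result belongs to $\mathcal K_\lambda$ and equals $y$ outside $E\cup\{|y|>k\}$. Thus Lemma~\ref{lem:psi}(i) gives (c).

Assertions (a) and (b) follow from the next claim: if $x_o\in\R^n$, $y_o\in\R^N$ and $w(x_o)\ne y_o$, then
\begin{equation}\label{claim}
\lambda\le c\,\mathcal S,\qquad\mathcal S:=\sup\bigg\{\frac1s\,\mint_{B_s(x_o)}|y-y_o|\dx:\ s\ge\frac{|w(x_o)-y_o|}\lambda\bigg\}.
\end{equation}
Indeed, $y_o=0$ gives (a), while $y_o=y(x_o)$ and \eqref{poinc} give (b).

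To prove \eqref{claim}, assume $x_o=0$ and put $\gamma:=n+2q+3$. Since $w$ is bounded, the function $|w(x)-y_o|-\frac\lambda{2\gamma}|x|$ attains its maximum at some point $x_1$. Define $\varrho$ by $\lambda\varrho=|w(x_1)-y_o|$, and let
\[
\dd(x):=\max\Big\{1,\frac{|x|}{4\gamma\varrho}\Big\},\qquad\eta:=\dd^{-\gamma},\qquad\widetilde w:=w+\eta\,(y_o-w).
\]
The maximality of $x_1$ implies $\lambda\varrho\ge|w(0)-y_o|>0$, $|x_1|\le2\gamma\varrho$, and
\begin{equation}\label{growthw}
|w(x)-y_o|\le\lambda\varrho+\tfrac\lambda{2\gamma}|x|\le3\lambda\varrho\,\dd(x)\qquad\text{for all }x\in\R^n.
\end{equation}
As $|D\eta|\le\eta/(4\varrho\dd)$, we find
\[
|D\widetilde w|\le(1-\eta)\lambda+|D\eta||w-y_o|\le\lambda .
\]
Moreover $\Theta(|\widetilde w|)\le c\,\Theta(|w|)+c\,\eta^2\Theta(|y_o|)$ is integrable. Hence $\widetilde w\in\mathcal K_\lambda$.

With $w_\tau:=w+\tau(\widetilde w-w)$ we split, at each point,
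\begin{align*}
\psi(y,\widetilde w)-\psi(y,w)&=\big[\psi(y_o,\widetilde w)-\psi(y_o,w)\big]\\
&\quad+\int_0^1\big[\partial_w\psi(y,w_\tau)-\partial_w\psi(y_o,w_\tau)\big]\cdot(\widetilde w-w)\,\mathrm d\tau=:\mathrm I+\mathrm{II}.
\end{align*}
Let $\hh_o:=\hh(|y_o|+\lambda\varrho)$. Since $\widetilde w$ lies on the segment from $w$ to $y_o$, Lemma~\ref{lem:psi}(ii) shows that $\mathrm I\le0$ everywhere. On $B_{\varrho/2}(x_1)$ we have $\widetilde w=y_o$ and $|w-y_o|\ge\frac12\lambda\varrho$. There Lemma~\ref{lem:psi}(i) gives
\[
\mathrm I=-\psi(y_o,w)\le-\tfrac1c\,\hh_o(\lambda\varrho)^2 .
\]
By \eqref{growthw} we have $|w_\tau|\le3(|y_o|+\lambda\varrho)\dd$ and $|\widetilde w-w|\le3\lambda\varrho\,\dd^{1-\gamma}$. Thus Lemma~\ref{lem:psi}(iii) yields
\[
|\mathrm{II}|\le c\,\hh_o\lambda\varrho\,\dd^{2q+1-\gamma}|y-y_o|=c\,\hh_o\lambda\varrho\,\dd^{-n-2}|y-y_o|.
\]
The integral of $\mathrm I+\mathrm{II}$ over $\R^n$ is non-negative, because $w$ is a minimizer. Dividing by $\hh_o\lambda\varrho$, we conclude that
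\[
\lambda\varrho^{n+1}\le c\int_{\R^n}\frac{|y-y_o|}{\dd^{n+2}}\dx\le c\sum_{j=0}^\infty2^{-j(n+2)}\int_{B_{2^{j+2}\gamma\varrho}}|y-y_o|\dx\le c\,\varrho^{n+1}\mathcal S.
\]
This is \eqref{claim}.
\end{proof}

\section{Estimate on super-level sets}

We fix a cylinder $Q_{2R,2S}(z_o)\subseteq\Omega_T$ and a weight as in \eqref{weight}. We abbreviate $Q(\tau):=Q_{\tau R,\tau S}(z_o)$ and
\[
f:=a(|v|)|Dv|,\qquad G:=a(|v|)\bigg[\frac{|v|}R+\frac{|v|^{\frac{q+1}2}}{\sqrt S}+|F|\bigg].
\]
The next proposition takes the place of the reverse H\"older inequality and the covering argument in \cite{BDS}.

\begin{proposition}\label{prop:level}
There are $c\ge1$ and $\eta_o\in(0,1)$, depending only on $n,m,\nu,L$, such that for $1\le\tau_1<\tau_2\le2$, $H:=G/(\tau_2-\tau_1)$ and all $\lambda>0$,
\begin{align*}
\iint_{Q(\tau_1)\cap\{f>\lambda\}}f^2\dx\dt&\le\frac14\iint_{Q(\tau_2)\cap\{f>\lambda\}}f^2\dx\dt\\
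&\quad+c\lambda\iint_{Q(\tau_2)\cap\{f>\eta_o\lambda\}}f\dx\dt+c\iint_{Q(\tau_2)\cap\{H>\eta_o\lambda\}}H^2\dx\dt .
\end{align*}
\end{proposition}

\begin{proof}
\emph{Step 1: Localization.} Let $\delta:=\tau_2-\tau_1$, $B':=B_{\tau_1R}(x_o)$ and $B:=B_{\tau_2R}(x_o)$. Let $\zeta$ be the square of a standard cut-off function, so that $\zeta\in C_0^1(B,[0,1])$, $\zeta=1$ on $B'$ and $|D\zeta|\le c\,\zeta^{1/2}/(\delta R)$. Choose $\chi\in C_0^1((t_o-\tau_2S,t_o+\tau_2S),[0,1])$ with $\chi(t)=1$ for $|t-t_o|\le\tau_1S$ and $|\chi'|\le c/(\delta S)$. Let $I\Subset(t_o-\tau_2S,t_o+\tau_2S)$ be an open interval containing $\operatorname{spt}\chi$.

We set $y:=Y(\zeta v)$, extended by zero to $\R^n$, and write $a=a(|v|)$ and $\bar a=a(\zeta|v|)$. By \eqref{slow},
\begin{equation}\label{abar}
a\le\bar a,\qquad\zeta^{\frac14}\bar a\le a,\qquad\bar a\big(|D\zeta|+|D\zeta^q|\big)\le\frac{c\,a}{\delta R}.
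\end{equation}
Consequently, on $B$ we have
\begin{equation}\label{ybounds}
|y|\le\delta RH,\qquad\Theta(|y|)\le\delta SH^2,\qquad|Dy|\le f+cH,
\end{equation}
and on $B'$ we have $|Dy|\ge\frac34f$.

For each $t\in I$ let $\Phi(t):=\Phi_{\lambda/2}(y(t))$, pick a minimizer $w_t\in\mathcal K_{\lambda/2}$, and let $E_t:=\{w_t\ne y(t)\}$. As $v\in C^0((0,T);L^{q+1})$, the function $\Phi$ is a bounded infimum of continuous functions on $I$, hence measurable. The maps $w_t$ are uniformly bounded, and $\Xi$ is Lipschitz. Therefore
\[
\varphi_t(b,x):=\zeta(x)^q\,\Xi\big(\zeta(x)b,w_t(x)\big)
\]
is admissible in Lemma~\ref{lem:chain}. Let $t<t'$. We use $w_t$ as a competitor at time $t'$, and then the convexity from Lemma~\ref{lem:psi}(iv). Since $(\zeta^qu)^m=\zeta v$ in the sense of vector powers, we get
\begin{align*}
\Phi(t')-\Phi(t)&\le\int_{\R^n}\big[\psi(y(t'),w_t)-\psi(y(t),w_t)\big]\dx\\
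&\le\int_\Omega\varphi_t(v(t'),x)\cdot\big(u(t')-u(t)\big)\dx .
\end{align*}
This is the first hypothesis of Lemma~\ref{lem:chain}.

\emph{Step 2: The set $E_t$.} We fix $t$ with $v(t)\in W^{1,2}$ and $F(t)\in L^2$, drop it from the notation, and let
\[
\mathcal I:=\lambda\int_{B\cap\{f>\eta_o\lambda\}}f\dx+\int_{B\cap\{H>\eta_o\lambda\}}H^2\dx .
\]
By \eqref{ybounds} we have $|Dy|\le c\,\eta_o\lambda+c\,g$, where
\[
g:=f\,\mathbf 1_{B\cap\{f>\eta_o\lambda\}}+H\,\mathbf 1_{B\cap\{H>\eta_o\lambda\}}.
\]
If $\eta_o$ is small enough, Proposition~\ref{prop:trunc}(b) shows that $Mg\ge\lambda/c$ a.e.\ on $E$. The weak type estimate then gives $\lambda^2|E|\le c\,\mathcal I$. Next, Proposition~\ref{prop:trunc}(a) and \eqref{ybounds} imply
\[
\frac{|w|}{\delta R}\le c\,M(H\mathbf 1_B)\le c\lambda+c\,M\big(H\mathbf 1_{B\cap\{H>\lambda\}}\big).
\]
Hence, by the $L^2$-boundedness of $M$,
\begin{equation}\label{errors}
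\int_{E\cap B}\Big[\lambda^2+H^2+\frac{|w|^2}{(\delta R)^2}\Big]\dx\le c\,\mathcal I .
\end{equation}
Now apply Proposition~\ref{prop:trunc}(c) with $\Theta(k)=\delta S\lambda^2$. By \eqref{ybounds}, $|y|>k$ implies $H>\lambda$, so
\begin{equation}\label{Phibound}
\Phi\le c\,\delta S\,\mathcal I .
\end{equation}
Finally, $Dy=Dw$ a.e.\ outside $E$, and $|Dw|\le\frac\lambda2$. Thus $B'\cap\{f>\lambda\}\subseteq E$ up to a null set.

\emph{Step 3: The diffusion term.} Let $\varphi:=\zeta^q\,\Xi(\zeta v,w)$. This map vanishes outside $E\cap B$, and so does its gradient a.e. On $E$ we have $(\zeta v,w)\neq(0,0)$, and the chain rule gives $D\varphi=\zeta^{q+1}\partial_v\Xi\,Dv+\mathcal E$ with
\[
\mathcal E:=\zeta^q\partial_v\Xi\,(v\otimes D\zeta)+\zeta^q\partial_w\Xi\,Dw+\Xi\otimes D\zeta^q .
\]
Lemma~\ref{lem:psi}(iv) yields $\|\partial_v\Xi\|\le2\bar a^2$, $\|\partial_w\Xi\|\le c\,\bar a$ and $|\Xi|\le c\,\bar a(|y|+|w|)$. With \eqref{abar} and \eqref{ybounds} we obtain
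\[
|\mathcal E|\le c\,a\Big[\lambda+H+\frac{|w|}{\delta R}\Big].
\]
By \eqref{growth} and Lemma~\ref{lem:psi}(iv), we have $\mathbf A\cdot\partial_v\Xi\,Dv\ge\frac\nu2\bar a^2|Dv|^2\ge\frac\nu2f^2$. Moreover $\zeta^{q+1}|F|\,|\partial_v\Xi\,Dv|\le2fH$ and $a|\mathbf J|\le Lf+H$. Young's inequality therefore gives
\[
\mathbf J\cdot D\varphi\ge\tfrac\nu2\zeta^{q+1}f^2-\tfrac\nu8f^2-c\Big[\lambda^2+H^2+\frac{|w|^2}{(\delta R)^2}\Big]\qquad\text{a.e.\ on }E\cap B.
\]
We integrate this inequality, using Step 2 and $\int_{E\cap B}f^2\dx\le\int_{B\cap\{f>\lambda\}}f^2\dx+\lambda^2|E|$. The result is
\[
\int_\Omega\mathbf J\cdot D\varphi\dx\ge\frac\nu2\int_{B'\cap\{f>\lambda\}}f^2\dx-\frac\nu8\int_{B\cap\{f>\lambda\}}f^2\dx-c\,\mathcal I=:\mathcal D .
\]
The right-hand side is an integrable function of $t\in I$. Lemma~\ref{lem:chain} and \eqref{Phibound} now imply
\[
\int_I\chi\mathcal D\dt\le\int_I\chi'\Phi\dt\le c\int_I\mathcal I\dt,
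\]
which proves the proposition.
\end{proof}

\section{Proof of the higher integrability}

\subsection{The gradient estimate}
We keep the notation of the previous section.

\begin{proposition}\label{prop:grad}
There are $\eps_o\in(0,1)$ and $c\ge1$, depending only on $n,m,\nu,L$, such that for $0<\eps\le\eps_o$, $\lambda_o\ge0$ and $1\le\tau_1<\tau_2\le2$,
\[
\iint_{Q(\tau_1)}\!f^{2+\eps}\dx\dt\le\frac c{(\tau_2-\tau_1)^3}\bigg[\lambda_o^\eps\iint_{Q(\tau_2)}\!f^2\dx\dt+\iint_{Q(\tau_2)\cap\{G>\lambda_o\}}\!G^{2+\eps}\dx\dt\bigg].
\]
\end{proposition}

\begin{proof}
Denote the bracket by $A$; we may assume that it is finite. For $k>0$ let $f_k:=\min\{f,k\}$ and $\phi(\tau):=\iint_{Q(\tau)}f_k^\eps f^2\dx\dt<\infty$. Take $\tau_1\le\tau<\tau'\le\tau_2$, and put $\delta:=\tau'-\tau$ and $\lambda_1:=\lambda_o/(\eta_o\delta)$. We multiply the inequality of Proposition~\ref{prop:level} for the pair $\tau,\tau'$ by $\eps\lambda^{\eps-1}$ and integrate over $\lambda_1<\lambda<k$. For $0<\eps\le1$ we have, pointwise,
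\begin{align*}
\eps\int_{(\lambda_1,k)}\lambda^{\eps-1}\mathbf 1_{\{f>\lambda\}}\,\mathrm d\lambda&=(f_k^\eps-\lambda_1^\eps)_+,\\
\eps\int_{(\lambda_1,k)}\lambda^{\eps}\mathbf 1_{\{f>\eta_o\lambda\}}\,\mathrm d\lambda&\le\eps\,\eta_o^{-2}f_k^\eps f,\\
\eps\int_{(\lambda_1,k)}\lambda^{\eps-1}\mathbf 1_{\{G/\delta>\eta_o\lambda\}}\,\mathrm d\lambda&\le(\eta_o\delta)^{-1}G^\eps\mathbf 1_{\{G>\lambda_o\}}.
\end{align*}
Fubini's theorem thus gives $\phi(\tau)\le(\frac14+c_1\eps)\phi(\tau')+c\,\delta^{-3}A$ with $c_1=c_1(n,m,\nu,L)$. We choose
\begin{equation}\label{epso}
\eps_o:=\min\Big\{\frac1{4c_1},\ \frac{\theta_o}{q+1},\ \frac\nu{2L(q+1)}\Big\};
\end{equation}
the last two entries are needed below. Now apply Lemma~\ref{lem:iter} and let $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We use Proposition~\ref{prop:grad} with $\lambda_o=0$, $\tau_1=1$ and $\tau_2=2$. The choice $a\equiv1$ gives \eqref{est:cacc}. For \eqref{est:weighted} we take $S=R^{q+1}$, so that $Q(2)\subseteq Q_{2R}$, and
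\[
a(s):=\Big(1+\frac sR\Big)^{-\theta},\qquad\theta:=\frac{(q+1)\eps}{2(2+\eps)}.
\]
By \eqref{epso}, this weight satisfies \eqref{weight}. We have
\[
a(|v|)^{2+\eps}\approx\Big[1+\frac{|v|^{q+1}}{R^{q+1}}\Big]^{-\frac\eps2},\qquad G^{2+\eps}\le c\Big(1+\frac{|v|}R\Big)^{q+1}+c\,|F|^{2+\eps},
\]
and \eqref{est:weighted} follows. All constants and smallness conditions up to this point involve $m$ only through an upper bound for $q$. This proves the asserted uniformity.\qed

\subsection{Proof of Theorem~\ref{thm:exponent}}
Let $p_1:=\min\{2+\eps_o,\sigma\}$. Since $|u|^{2m}\le1+|u|^{1+m}$, estimate \eqref{est:cacc} shows that
\begin{equation}\label{implication}
v\in L_\loc^{p\frac{q+1}2}\quad\Longrightarrow\quad Dv\in L^p_\loc\qquad\text{for }2\le p\le p_1.
\end{equation}
This proves the theorem if $\boldsymbol\lambda_r<0$, and also if $\frac{2r}{1+m}\ge p_1$. In the remaining case we first improve the information on $u$.

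\begin{lemma}\label{lem:sup}
In the situation of Theorem~\ref{thm:exponent}, assume that $\boldsymbol\lambda_r\ge0$ and $\frac{2r}{1+m}<p_1$. Then $v\in L^\infty_\loc(0,T;L^{s'}_\loc(\Omega))$ for some $s'\ge q+1$ with $s'>\frac{n(q-1)}2$.
\end{lemma}

\begin{proof}
Let $s:=qr$ and $\alpha:=s-q-1$. The hypotheses and \eqref{epso} give
\[
v\in L^s_\loc,\qquad s\ge\frac{n(q-1)}2,\qquad0\le\alpha\le\frac\nu{4L},\qquad\alpha<s\Big(1-\frac2\sigma\Big).
\]
By H\"older's inequality, $|v|^\alpha(|v|^{q+1}+|v|^2+|F|^2)\in L^1_\loc$. Averaging the estimate of Lemma~\ref{lem:energy} over $t_1$, we see that for $\Omega'\Subset\Omega$ and $I\Subset(0,T)$ there are a compact set $\mathcal C\subset\Omega_T$ and a constant $C$, both independent of $\omega$, with
\begin{equation}\label{supest}
\sup_{t\in I}\int_{\Omega'\times\{t\}}\omega|v|^{q+1}\dx\le C\iint_{\mathcal C}\omega\big[|v|^{q+1}+|v|^2+|F|^2\big]\dx\dt .
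\end{equation}
If $\boldsymbol\lambda_r>0$, the choice $\omega=|v|^\alpha$ proves the lemma with $s'=s$.

Now let $\boldsymbol\lambda_r=0$, that is, $s=\frac{n(q-1)}2$. Then $n\ge3$ and $q>1$. Hence we can fix $\gamma\in(0,\frac\nu{4L}]$ such that $|v|^{\alpha+\gamma}(|v|^2+|F|^2)\in L^1_\loc$. Let $Q_{2R,2S}(z_o)\Subset\Omega_T$. For parameters $\Lambda>1$ and $k_o\ge1$, and for $j\ge0$, we put
\begin{gather*}
k_j:=\Lambda^jk_o,\qquad R_j:=R(1+2^{-j}),\qquad S_j:=S(1+2^{-\frac{2j}n}),\qquad\tau_j:=S_j-S_{j+1},\\
\omega_j:=|v|^\alpha\min\Big\{1,\frac{|v|}{k_j}\Big\}^\gamma,\qquad X_j:=\sup_{|t-t_o|\le S_j}\int_{B_{R_j}\times\{t\}}\omega_j|v|^{q+1}\dx .
\end{gather*}
These weights are admissible in Lemma~\ref{lem:energy}, and $\omega_{j+1}\le\omega_j$. By \eqref{supest} and dominated convergence, $X_0\to0$ as $k_o\to\infty$. Let $\zeta\in C^1_0(B_{R_j},[0,1])$ equal $1$ on $B_{R_{j+1}}$, with $|D\zeta|\le c\,2^j/R$. If $\Lambda^\gamma\ge8$, then
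\[
e_j:=\iint_{Q_{2R,2S}}\omega_{j+1}\big[|v|^2|D\zeta|^2+|F|^2\big]\dx\dt\le C\,4^jk_j^{-\gamma}\le C\,k_o^{-\gamma}2^{-j},
\]
with $C$ independent of $j$ and $k_o$.

Fix $t$ with $|t-t_o|\le S_{j+1}$ and let $\phi:=\zeta\,\omega_{j+1}^{1/2}|v|$. Lemma~\ref{lem:energy} on $(t-\tau_j,t)$ and Sobolev's inequality give
\[
\int_{t-\tau_j}^t\|\phi(t_1)\|^2_{L^{2n/(n-2)}}\dt_1\le c\,(X_j+e_j).
\]
Where $|v|\le k_j$ we have $\omega_{j+1}=\Lambda^{-\gamma}\omega_j$. Where $|v|>k_j$ we have $\omega_j|v|^{q+1}=|v|^{\frac{n(q-1)}2}$. Hence, by H\"older's inequality, for $t_1\in(t-\tau_j,t)$,
\begin{align*}
\int_{\Omega\times\{t_1\}}\zeta^2\omega_{j+1}|v|^{q+1}\dx&\le\Lambda^{-\gamma}X_j+\int_{\{|v(t_1)|>k_j\}}|v|^{q-1}\phi^2\dx\\
&\le\Lambda^{-\gamma}X_j+X_j^{\frac2n}\|\phi(t_1)\|^2_{L^{2n/(n-2)}}.
\end{align*}
We insert this into Lemma~\ref{lem:energy} on $(t_1,t)$, average over $t_1$, and take the supremum over $t$. This yields
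\[
X_{j+1}\le c_2\Big[\Lambda^{-\gamma}+\tau_j^{-1}X_j^{\frac2n}\Big](X_j+e_j)+c_2e_j,\qquad c_2=c_2(n,\nu,L)\ge1.
\]
First fix $\Lambda$ by $\Lambda^\gamma=8c_2$. Since $\tau_j=\tau_02^{-2j/n}$, we can next fix $\mu>0$ with $c_2\tau_j^{-1}(\mu2^{-j})^{2/n}\le\frac18$ for all $j$. Finally take $k_o$ so large that $X_0\le\mu$ and $(c_2+1)e_j\le\frac14\mu2^{-j}$ for all $j$. By induction, $X_j\le\mu2^{-j}$, and therefore
\[
\sup_{|t-t_o|\le S}\int_{B_R\cap\{|v(t)|>k_j\}}|v(t)|^s\dx\le\mu2^{-j}\qquad\text{for all }j\ge0.
\]
Summing over $j$ proves the lemma for any $s'>s$ with $\Lambda^{s'-s}<2$. Note that $\Lambda$ does not depend on the cylinder.
\end{proof}

With $s'$ from the lemma, the number $\varkappa:=\frac2{q+1}(1+\frac{s'}n)$ is larger than $1$. Suppose that $v\in L_\loc^{p(q+1)/2}$ for some $p\in[2,p_1]$; this is true for $p=2$. Then $Dv\in L^p_\loc$ by \eqref{implication}, and \eqref{GN} with $s'$ in place of $s$ gives $v\in L_\loc^{\varkappa p(q+1)/2}$. Thus $p$ can be replaced by $\min\{\varkappa p,p_1\}$. After finitely many steps we reach $p_1$, and Theorem~\ref{thm:exponent} is proved.\qed

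\subsection{Proof of Corollary~\ref{cor}}
Only the estimate for $m>m_c$ remains to be shown. Passing to $R^{-q}u(x_o+Rx,t_o+R^{q+1}t)$, we may assume $R=1$ and $z_o=0$. We use Proposition~\ref{prop:grad} with $a\equiv1$, $R=S=1$ and $p:=2+\eps$, and we already know that $Dv\in L^p(Q(\frac32))$.

Lemma~\ref{lem:energy} with $\omega\equiv1$ gives $\int_{B_{3/2}}|v(t)|^{q+1}\dx\le cK$ for $|t|\le\frac32$. Hence there is a level $k=c\,K^{1/(q+1)}\ge1$ such that $\phi:=(|v|-k)_+$ vanishes on at least half of $B_1$ at each of these times. Note that $1+\frac{q+1}n=\frac{q+1}2(1+\frac2{nd})$. By Poincar\'e's inequality and \eqref{GN}, for $1\le\tau\le\frac32$,
\[
\iint_{Q(\tau)}\phi^{\frac{q+1}2p(1+\frac2{nd})}\dx\dt\le c\,K^{\frac pn}\iint_{Q(\tau)}|Dv|^p\dx\dt .
\]
Let $\lambda_o\ge c_3K^{1/2}$ with $c_3$ large. Where $G>\max\{\lambda_o,2|F|\}$, we have $|v|\ge2k$ and thus $G\le c\,\phi^{(q+1)/2}$. It follows that
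\[
\iint_{Q(\tau)\cap\{G>\lambda_o\}}G^p\dx\dt\le c\big(K\lambda_o^{-\frac2d}\big)^{\frac pn}\iint_{Q(\tau)}|Dv|^p\dx\dt+c\iint_{Q_2}|F|^p\dx\dt .
\]
Given $1\le\tau_1<\tau_2\le\frac32$ and $\delta=\tau_2-\tau_1$, we choose $\lambda_o=c_4(K\delta^{-3n/2})^{d/2}$ with $c_4\ge c_3$ large. This is admissible because $d\ge1$. Proposition~\ref{prop:grad} then yields
\begin{align*}
\iint_{Q(\tau_1)}|Dv|^p\dx\dt&\le\frac12\iint_{Q(\tau_2)}|Dv|^p\dx\dt\\
&\quad+\frac c{\delta^{3+nd}}\iint_{Q_2}\Big[K^{\frac{\eps d}2}|Dv|^2+|F|^p\Big]\dx\dt,
\end{align*}
and Lemma~\ref{lem:iter} completes the proof.\qed

\section{Optimality}

We now prove Theorem~\ref{thm:example}. The initial datum consists of periodic arrays of peaks, scaled so that every peak survives for a time of order one.

\subsection{A sub-solution}
Let $\phi(x):=(1-|x|^2)_+$ and $V(x,t):=A(2-t)^{\frac1{q-1}}\phi(x)^2$ for $0\le t\le1$. For $|x|<1$ we compute
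\[
\Delta V-\partial_tV^q=A(2-t)^{\frac1{q-1}}\Big[8-(4n+8)\phi+\tfrac q{q-1}A^{q-1}\phi^{2q}\Big].
\]
The bracket is positive where $\phi<\frac2{n+2}$, and we fix $A=A(n,m)$ so large that it is positive everywhere. Put $\ell_k:=2^{-k}$ and $h_k:=\ell_k^{-2/(1-m)}$. For any $z\in\R^n$, the function
\[
V_{k,z}(x,t):=h_k^m\,V\Big(\frac{x-z}{\ell_k},t\Big)
\]
satisfies $\partial_tV_{k,z}^q<\Delta V_{k,z}$ wherever it is positive.

\subsection{Construction of the solution}
Let $K_k$ be the integer part of $k^{-2}\ell_k^{-1}h_k^{-r/n}$. Since $r<\frac{n(1-m)}2$, we have $K_k\to\infty$. There is thus $k_o$ such that
\begin{equation}\label{Kk}
K_k^n\ell_k^nh_k^r\approx k^{-2n}\quad\text{and}\quad4\ell_k<K_k^{-1}\qquad\text{for }k\ge k_o.
\end{equation}
Choose $\varrho\in C_0^\infty(B_2)$ with $\varrho\ge V(\cdot,0)^q$, and define the $\mathbb Z^n$-periodic functions
\[
f_k(x):=h_k\sum_{z\in K_k^{-1}\mathbb Z^n}\varrho\Big(\frac{x-z}{\ell_k}\Big),\qquad u_{o,j}:=1+\sum_{k=k_o}^jf_k .
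\]
By \eqref{Kk}, $\|f_k\|_{L^r(\mathbb T^n)}\le c\,k^{-2n/r}$ on the torus $\mathbb T^n=\R^n/\mathbb Z^n$. This is summable because $r<\frac n2$. Hence $u_{o,j}$ increases to some $u_o\in L^r(\mathbb T^n)$.

The equation $\partial_tu=\Delta u^m$ is uniformly parabolic in the range $1\le u\le\max u_{o,j}$. By the classical theory \cite[Chapter V]{LSU} and the maximum principle, it has a smooth periodic solution $u_j\ge1$ with initial datum $u_{o,j}$, and $u_j\le u_{j+1}$. Integration by parts shows that mass is conserved, that the integral of any convex function of $u_j(t)$ does not increase, and that
\[
\int_0^1\!\!\int_{\mathbb T^n}|Du_j^m|^2\dx\dt\le\int_{\mathbb T^n}u_o^{1+m}\dx .
\]
In particular, $\|u_i(t)-u_j(t)\|_{L^1}=\|u_{o,i}-u_{o,j}\|_{L^1}$ and $\|(u_j(t)-\Lambda)_+\|_{L^r}\le\|(u_o-\Lambda)_+\|_{L^r}$ for every $\Lambda$. These two facts imply that $(u_j)$ is a Cauchy sequence in $C^0([0,1];L^r(\mathbb T^n))$. By the gradient bound and $r\ge1+m$, its limit $u$ is a weak solution in $\Omega\times(0,1)$ for every bounded domain $\Omega$.

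For $k_o\le k\le j$ and $z\in K_k^{-1}\mathbb Z^n$ we have $u_j^m>V_{k,z}$ at $t=0$, and this persists up to $t=1$. Indeed, at a first point of contact $V_{k,z}\ge1$, and there
\[
\partial_tV_{k,z}^q\ge\partial_tu_j=\Delta u_j^m\ge\Delta V_{k,z},
\]
which is impossible. Letting $j\to\infty$ and setting $b_k:=\frac14Ah_k^m$, we obtain
\begin{equation}\label{peaks}
u^m\ge2b_k\qquad\text{on }B_{\ell_k/2}(z)\times[0,1].
\end{equation}

\subsection{Lower bound for the gradient}
Fix a ball $B$ and a time $t$ at which $v=u^m(t)\in W^{1,2}_\loc(\R^n)$. Consider the disjoint open cubes of side length $K_k^{-1}$ centered at the points $z\in K_k^{-1}\mathbb Z^n$. For large $k$, at least $\frac12|B|K_k^n$ of them lie in $B$. Among these, at most $K_k^n\|v\|_{L^1(B)}/b_k$ have a mean value of $v$ exceeding $b_k$. Since $b_k\to\infty$, for large $k$ there remain at least $\frac14|B|K_k^n$ cubes $\mathcal C\subset B$ on which $v_k:=\min\{v,2b_k\}$ has mean value at most $b_k$.

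By \eqref{peaks} and the Sobolev--Poincar\'e inequality with $p^*=\frac{np}{n-p}$, each such cube satisfies
\[
\int_{\mathcal C}|Dv_k|^p\dx\ge\frac1c\bigg[\int_{\mathcal C}|v_k-(v_k)_{\mathcal C}|^{p^*}\dx\bigg]^{\frac p{p^*}}\ge\frac1c\,h_k^{mp}\ell_k^{n-p},
\]
where $(v_k)_{\mathcal C}$ is the mean value. Up to a null set, $Dv_k\ne0$ only where $u\le c\,h_k$, and there $Dv_k=Dv$. We sum over the cubes and use \eqref{Kk} together with $\ell_k^{-p}=h_k^{p(1-m)/2}$. This gives
\[
\int_{B\times\{t\}}\frac{|Du^m|^p}{u^{(1+m)\gamma}}\dx\ge\frac{|B|}c\,K_k^n\ell_k^{n-p}h_k^{mp-(1+m)\gamma}\ge\frac{|B|}c\,k^{-2n}h_k^{(1+m)(\frac p2-\gamma)-r}.
\]
The exponent of $h_k$ is positive and $h_k$ grows exponentially, so the right-hand side tends to infinity as $k\to\infty$. The proof of Theorem~\ref{thm:example} is complete.\qed

\begin{thebibliography}{99}
\bibitem{AF} E.~Acerbi and N.~Fusco, Semicontinuity problems in the calculus of variations, \emph{Arch. Rational Mech. Anal.} 86 (1984), 125--145.
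\bibitem{AL} H.~W.~Alt and S.~Luckhaus, Quasilinear elliptic-parabolic differential equations, \emph{Math. Z.} 183 (1983), 311--341.
\bibitem{BDGL1} V.~B\"ogelein, F.~Duzaar, U.~Gianazza and N.~Liao, Local boundedness and higher integrability for the sub-critical singular porous medium system, arXiv:2501.09486.
\bibitem{BDGL2} V.~B\"ogelein, F.~Duzaar, U.~Gianazza and N.~Liao, Regularity theory for sub-critical $p$-parabolic systems with measurable coefficients, arXiv:2601.08466.
\bibitem{BDKS} V.~B\"ogelein, F.~Duzaar, R.~Korte and C.~Scheven, The higher integrability of weak solutions of porous medium systems, \emph{Adv. Nonlinear Anal.} 8 (2019), 1004--1034.
\bibitem{BDS} V.~B\"ogelein, F.~Duzaar and C.~Scheven, Higher integrability for the singular porous medium system, \emph{J. Reine Angew. Math.} 767 (2020), 203--230.
\bibitem{Brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
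\bibitem{BK} H.~Brezis and T.~Kato, Remarks on the Schr\"odinger operator with singular complex potentials, \emph{J. Math. Pures Appl.} 58 (1979), 137--151.
\bibitem{DiB} E.~DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.
\bibitem{DSSV} L.~Diening, S.~Schwarzacher, B.~Stroffolini and A.~Verde, Parabolic Lipschitz truncation and caloric approximation, \emph{Calc. Var. Partial Differential Equations} 56 (2017); arXiv:1606.01706.
\bibitem{Gehring} F.~W.~Gehring, The $L^p$-integrability of the partial derivatives of a quasiconformal mapping, \emph{Acta Math.} 130 (1973), 265--277.
\bibitem{GiS1} U.~Gianazza and S.~Schwarzacher, Self-improving property of degenerate parabolic equations of porous medium-type, \emph{Amer. J. Math.} 141 (2019); arXiv:1603.07241.
\bibitem{GiS2} U.~Gianazza and S.~Schwarzacher, Self-improving property of the fast diffusion equation, \emph{J. Funct. Anal.} 277 (2019); arXiv:1810.04557.
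\bibitem{GS} M.~Giaquinta and M.~Struwe, On the partial regularity of weak solutions of nonlinear parabolic systems, \emph{Math. Z.} 179 (1982), 437--451.
\bibitem{Giusti} E.~Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.
\bibitem{KL1} J.~Kinnunen and J.~L.~Lewis, Higher integrability for parabolic systems of $p$-Laplacian type, \emph{Duke Math. J.} 102 (2000), 253--271.
\bibitem{KL2} J.~Kinnunen and J.~L.~Lewis, Very weak solutions of parabolic systems of $p$-Laplacian type, \emph{Ark. Mat.} 40 (2002), 105--132.
\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{Lewis} J.~L.~Lewis, On very weak solutions of certain elliptic systems, \emph{Comm. Partial Differential Equations} 18 (1993), 1515--1537.
\bibitem{Li} Q.~Li, On the local boundedness and higher integrability for the subcritical doubly nonlinear parabolic systems, arXiv:2608.19909.
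\bibitem{ME} N.~G.~Meyers and A.~Elcrat, Some results on regularity for solutions of non-linear elliptic systems and quasi-regular functions, \emph{Duke Math. J.} 42 (1975), 121--136.
\bibitem{SS} O.~Saari and S.~Schwarzacher, A reverse H\"older inequality for the gradient of solutions to Trudinger's equation, \emph{NoDEA Nonlinear Differential Equations Appl.} 29 (2022).
\bibitem{Stein} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\bibitem{Vazquez} J.~L.~V\'azquez, \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}, Oxford University Press, 2006.
\end{thebibliography}
\end{document}
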